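\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{A short proof of the colour-bias threshold for perfect matchings in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balogh, Treglown and Z\'arate-Guer\'en showed that, for $2\le \ell<k$, the minimum $\ell$-degree
that forces a perfect matching in a $k$-uniform hypergraph asymptotically also forces, in every
$r$-colouring of the edges, a perfect matching in which some colour has significantly more than its
share. We give a short proof of their theorem, consisting of one greedy lemma applied twice.
The proof also gives a larger bias, whose dependence on $k$ is polynomial and whose dependence on
$r$ is of optimal order.
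\end{abstract}
\maketitle

\section{Introduction}
A \emph{matching} in a hypergraph $H$ is a set of pairwise disjoint edges, and it is \emph{perfect}
if every vertex of $H$ lies in one of them. Let $H$ be $k$-uniform and let $1\le \ell<k$. The
\emph{minimum $\ell$-degree} $\delta_\ell(H)$ is the largest integer $t$ such that each set of
$\ell$ vertices lies in at least $t$ edges. Define $c_{k,\ell}$ to be the infimum of those $c>0$
for which, whenever $n\in k\mathbb N$ is large enough, every $n$-vertex $k$-uniform hypergraph $H$
with $\delta_\ell(H)\ge c\binom{n}{k-\ell}$ has a perfect matching.

These thresholds have been studied extensively; see the survey~\cite{zhao}. For instance, R\"odl,
Ruci\'nski and Szemer\'edi~\cite{rrs} found the exact threshold for $\ell=k-1$ and large $n$, and
Pikhurko~\cite{pik} proved that $c_{k,\ell}=1/2$ when $\ell\ge k/2$. The only information about
the value of $c_{k,\ell}$ that we need is the standard bound
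\begin{equation}\label{half}
c_{k,\ell}\ge 1/2 .
\end{equation}
To see it, fix a set $A$ of $n/2+O(1)$ vertices with $|A|$ odd, and take as edges the $k$-sets that
meet $A$ in an even number of vertices. This hypergraph has minimum $\ell$-degree
$(1/2-o(1))\binom{n}{k-\ell}$, and no matching covers $A$.

\smallskip

Now suppose that the edges are coloured with $r$ colours. Any perfect matching has at least $n/(rk)$
edges in some colour, and the \emph{colour-bias} problem asks which degree conditions guarantee a
perfect matching that beats this bound by a linear term. For graphs, more is needed than for the mere
existence of a perfect matching. Balogh, Csaba, Jing and Pluh\'ar~\cite{bcjp} showed that with two
colours the threshold is $3n/4$ rather than $n/2$, and this was extended to more colours
in~\cite{fhlt,gkm}. For $\ell\ge2$, on the other hand, the two thresholds agree.

\begin{thm}[Balogh, Treglown and Z\'arate-Guer\'en~\cite{btz}]\label{old}
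Fix integers $2\le\ell<k$ and $r\ge2$, and a real $0<\eta<1-c_{k,\ell}$. If $n\in k\mathbb N$ is
large enough, then every $r$-edge-coloured $k$-uniform hypergraph $H$ on $n$ vertices with
$\delta_\ell(H)\ge(c_{k,\ell}+\eta)\binom{n}{k-\ell}$ has a perfect matching in which some colour
appears at least $\frac{n}{rk}+\frac{\eta n}{8r(r-1)k^k(k^2+k)}$ times.
\end{thm}

The threshold for $\ell=k-1$ was obtained independently by Gishboliner, Glock and
Sgueglia~\cite{ggs}, as a consequence of a theorem on tight Hamilton cycles. The case $\ell=1$ was
later settled by H\`an, Lang, Marciano, Pavez-Sign\'e, Sanhueza-Matamala, Treglown and
Z\'arate-Guer\'en~\cite{han} and by Lu, Ma and Xie~\cite{lmx}. The main result of~\cite{han} also
recovers the threshold in Theorem~\ref{old}. Recently, Sun~\cite{sun} proved analogous results for
other kinds of Hamilton cycles.

These hypergraph results are proved using \emph{gadgets} (or \emph{switchers}), that is, bounded
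sets of vertices that can be covered in two ways with different colour counts. One describes the
colourings that have no gadget, and otherwise collects many gadgets. In~\cite{btz}, pairs of vertices
are given types according to the colours seen in their common neighbourhood. A pigeonhole argument on
the types yields one of two kinds of gadget, unless some perfect matching is almost monochromatic.
This step is repeated linearly many times, and a second pigeonhole argument finds a colour that many
of the gadgets affect.

In this note we prove the following strengthening of Theorem~\ref{old} without classifying pairs of
vertices, searching for gadgets or packing them.

\begin{thm}\label{main}
Given integers $2\le\ell<k$ and a real $0<\eta<1$, there is an $n_0\in\mathbb N$ such that for all
$r\ge2$ and all $n\in k\mathbb N$ with $n\ge n_0$, every $r$-edge-coloured $k$-uniform hypergraph
$H$ on $n$ vertices with
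\[
\delta_\ell(H)\ge(c_{k,\ell}+\eta)\binom{n}{k-\ell}
\]
has a perfect matching in which some colour appears at least $\frac{n}{rk}+\frac{\eta n}{9rk^3}$
times.
\end{thm}

Since $k\ge3$, we have $9rk^3\le 8r(r-1)k^k(k^2+k)$, so Theorem~\ref{main} implies
Theorem~\ref{old}. Its proof uses only~\eqref{half} and the definition of $c_{k,\ell}$.

\smallskip

{\noindent\bf Remark.}
Trading vertices through common neighbourhoods, either one or two at a time, is the idea behind the
two gadgets of~\cite{btz}. Completing two alternatives with the same matching is also done there and
in~\cite{ggs}, and merging the colours into two classes appears in~\cite{ggs}. What is new here is to
perform a single operation on whole matchings, ignoring the colours while doing so, and then to apply
it again to its own output. One count then replaces the structural analysis.

\smallskip

{\noindent\bf Notation.}
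We write $XY$ for the union of two disjoint vertex sets $X$ and $Y$, and $uY$ for $\{u\}\cup Y$.
A \emph{neighbour} of $L\subseteq V(H)$ is a set $Y\subseteq V(H)\setminus L$ with $LY\in E(H)$.
The set of vertices covered by a matching $M$ is $V(M)$, and $H\setminus W$ is the hypergraph obtained
from $H$ by deleting the vertices of $W$ and all edges that meet $W$.

\section{Preliminaries}
\subsection{Proof overview}
Let $R$ and $B$ be small matchings of equal size. Split the vertices covered only by $R$ into blocks
$P_i$, and those covered only by $B$ into blocks $Q_i$ of the same sizes. If $X_i$ is a fresh common
neighbour of $P_i$ and $Q_i$, then $R$ with the edges $Q_iX_i$ covers the same vertices as $B$ with
the edges $P_iX_i$. We call this operation an \emph{exchange}.

If no perfect matching is biased, then we can merge the colours into red and blue so that the number
of red edges in a perfect matching varies by less than some small linear quantity $d$. When $R$ is
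red and $B$ is blue, the new edges must make up for the difference: more than $|R|-d$ of the $X_i$
give a red edge with $P_i$ and a blue edge with $Q_i$. Thus an exchange turns a red and a blue
matching into new ones, losing fewer than $d$ edges from each.

We start with $3d$ edges of each colour and use single vertices as blocks. This gives a red and a
blue matching of size $2d$ that differ in just one vertex per edge. Using pairs as blocks, a second
exchange must give more than $d$ red edges. But it has only $d$ blocks $P_i$.

\subsection{The tool for the proof of Theorem~\ref{main}}
The following lemma says that exchanges can always be made. It does not involve colours.

\begin{lem}\label{exchange}
Let $1\le\ell<k$ and $0<\eta<1$, and let $n\in k\mathbb N$ be sufficiently large. Let $H$ be an
$n$-vertex $k$-uniform hypergraph with $\delta_\ell(H)\ge(c_{k,\ell}+\eta)\binom{n}{k-\ell}$, and let
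$R,B$ be matchings in $H$ with $|R|=|B|\le\frac{\eta n}{2k^2(k+1)}$. Take any partitions
\[
V(R)\setminus V(B)=P_1\cup\dots\cup P_m,\qquad V(B)\setminus V(R)=Q_1\cup\dots\cup Q_m
\]
with $1\le|P_i|=|Q_i|\le\ell$ for all $i\in[m]$. Then there are pairwise disjoint sets
$X_1,\dots,X_m$ outside $V(R)\cup V(B)$, and a matching $M$, such that the disjoint unions
\[
M_R:=M\cup R\cup\{Q_iX_i:i\in[m]\}\quad\text{and}\quad M_B:=M\cup B\cup\{P_iX_i:i\in[m]\}
\]
are both perfect matchings of $H$.
\end{lem}

\begin{proof}
Let $W:=V(R)\cup V(B)$. We choose the sets $X_i$, of size $k-|Q_i|$, one at a time and add each to
$W$. As $m\le k|R|$, at all times $|W|\le k|R|+km\le\eta n/(2k)$. So $W$ meets at most
$|W|\binom{n-1}{k-\ell-1}\le\frac\eta2\binom{n}{k-\ell}$ of the $(k-\ell)$-sets of vertices, and hence
\begin{equation}\label{avoid}
\text{every $\ell$-set has at least }\Bigl(c_{k,\ell}+\frac\eta2\Bigr)\binom{n}{k-\ell}
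\text{ neighbours disjoint from $W$.}
\end{equation}
To choose $X_i$, take any set $Z$ of $\ell-|P_i|$ vertices outside $W$. By~\eqref{half}
and~\eqref{avoid}, the $\ell$-sets $P_iZ$ and $Q_iZ$ have a common neighbour $Y$ disjoint from $W$.
Put $X_i:=YZ$, so that $P_iX_i$ and $Q_iX_i$ are edges.

At the end, each of the matchings $R\cup\{Q_iX_i:i\in[m]\}$ and $B\cup\{P_iX_i:i\in[m]\}$ has vertex
set $W$. In particular, the order of $H\setminus W$ is a multiple of $k$, and it is at least $n/2$.
By~\eqref{avoid} and the definition of $c_{k,\ell}$, there is a perfect matching $M$ in $H\setminus W$.
\end{proof}

\section{Proof of Theorem~\ref{main}}
Let $d:=\lceil\eta n/(9k^3)\rceil$. Since $n$ is large and $k\ge3$, we have
$3d\le\frac{3\eta n}{8k^3}\le\frac{\eta n}{2k^2(k+1)}$, so Lemma~\ref{exchange} applies to matchings
with at most $3d$ edges. Suppose for a contradiction that every perfect matching of $H$ has fewer
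than $b:=\frac1r\left(\frac nk+d\right)$ edges of each colour.

Call $s:=\lfloor r/2\rfloor$ of the colours \emph{red} and the others \emph{blue}. A perfect matching
has fewer than $sb$ red edges and fewer than $(r-s)b$ blue edges. Its number of red edges therefore
lies strictly between $n/k-(r-s)b$ and $sb$. This interval has length $rb-n/k=d$, so
\begin{equation}\label{spread}
\text{the numbers of red edges in any two perfect matchings differ by less than $d$.}
\end{equation}
Moreover, as $s,r-s\le 2r/3$ and $n/k\ge11d$, a perfect matching has at least
$\frac nk-\frac23\left(\frac nk+d\right)\ge3d$ red edges, and likewise at least $3d$ blue edges.

\begin{claim}\label{count}
Whenever Lemma~\ref{exchange} is applied to a red matching $R$ and a blue matching $B$, there are
more than $|R|-d$ indices $i\in[m]$ for which $P_iX_i$ is red and $Q_iX_i$ is blue.
\end{claim}

Indeed, if there are $p$ such indices, then $M_R$ has at least $|R|-p$ more red edges than $M_B$.
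So $|R|-p<d$ by~\eqref{spread}.

By the definition of $c_{k,\ell}$, there is a perfect matching in $H$. From it, take a set $R$ of
$3d$ red edges and a set $B$ of $3d$ blue edges. Apply Lemma~\ref{exchange} with $V(R)$ and $V(B)$
split into singletons $P_i=\{u_i\}$ and $Q_i=\{v_i\}$. By Claim~\ref{count}, after relabelling,
\[
R':=\{u_iX_i:i\in[2d]\}\ \text{ is a red matching and }\ B':=\{v_iX_i:i\in[2d]\}\
\text{ is a blue matching.}
\]
Now $V(R')\setminus V(B')=\{u_1,\dots,u_{2d}\}$ and $V(B')\setminus V(R')=\{v_1,\dots,v_{2d}\}$.
Since $\ell\ge2$, we may split each of these sets into $d$ pairs and apply Lemma~\ref{exchange} to
$R'$ and $B'$ with $m=d$. Claim~\ref{count} then gives more than $|R'|-d=d$ indices in $[d]$, a
contradiction.\qed

\section{Concluding Remarks}
Only the second exchange requires blocks of size two, and it is this step that fails for $\ell=1$.
Consider the following $3$-uniform example from~\cite{btz}. Split the vertices into halves $V_1$ and
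$V_2$, and take as edges the triples meeting both, coloured red if they have two vertices in $V_1$
and blue otherwise. The minimum vertex degree is $(3/4+o(1))\binom n2$, yet every perfect matching is
balanced. Here the first exchange can be made, and it gives $u_i\in V_1$ and $v_i\in V_2$ for all
$i\in[2d]$. However, a pair in $V_1$ and a pair in $V_2$ have no common neighbour.

Finally, a standard colouring shows that, for fixed $k$ and $\eta$, the factor $1/r$ in the bias in
Theorem~\ref{main} has the right order, even for complete hypergraphs.

\begin{example}
Every $n$-vertex $k$-uniform hypergraph has an $r$-colouring of its edges in which no matching has
more than $\lceil n/r\rceil$ edges of one colour.
\end{example}
\begin{proof}
Partition the vertices into sets $V_1,\dots,V_r$ of size at most $\lceil n/r\rceil$, and colour each
edge with the least $i$ for which it meets $V_i$. Disjoint edges of colour $i$ use different vertices
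of $V_i$.
\end{proof}

We have not tried to optimise the dependence on $k$.

\end{document}
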